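\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Lavrentiev gap]{A short proof of the Lavrentiev phenomenon\\ for crossing elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lavrentiev gap found by Almi, Kr\"omer and
Molchanova for the energy density $|F|^p+\gamma(\det F)^{-q}$ under the
Ciarlet--Ne\v{c}as condition. It uses no theory of mappings of finite
distortion and covers all $d\ge2$, $p>d$ and $1\le q<\frac p{p-2}$ at once.
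The original planar statement also includes $q=\frac p{p-2}$. We show that
the estimate on which that case rests is false, and leave the existence of
a gap for this exponent undecided.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Equilibria of a hyperelastic body $\Om\subset\RR^d$ are sought by minimizing
$\int_\Om W(\nabla y)\,dx$ among deformations $y\colon\Om\to\RR^d$ that meet
given boundary conditions and do not make matter overlap. One speaks of a
Lavrentiev phenomenon when the infimum increases if $y$ is required to be
more regular. In elasticity this can be caused by cavitation \cite{Ba82}, by
a singularity at a corner of the boundary \cite{FHM}, or by a dipole
\cite{BHMR}.

Almi, Kr\"omer and Molchanova \cite{AKM} found another mechanism. They work in
\[
W^{1,p}_+(\Om;\RR^d):=\{y\in W^{1,p}(\Om;\RR^d)\mid \det\nabla y>0\text{ a.e.}\},
\qquad p>d,
\]
with $W(F)=|F|^p+\gamma(\det F)^{-q}$, and they exclude overlap by the
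condition of Ciarlet and Ne\v{c}as \cite{CN},
\begin{equation}\label{CN}\tag{CN}
\int_\Om\det\nabla y\,dx\le|y(\Om)|.
\end{equation}
Their body consists of two strips or plates of thickness $2s$, clamped in the
position of a cross. A Sobolev deformation can pinch both pieces and let them
pass through each other at cost $o(s)$, whereas a Lipschitz deformation pays
an amount of order $s$. The resulting gap is stated in
\cite[Theorems 5 and 10]{AKM} for
\[
d=2,\quad p>2,\quad 1<q\le\tfrac p{p-2},
\qquad\text{and for}\qquad
d=3,\quad 3<p<4,\quad 2<q<\tfrac p{p-2}.
\]
The proof there first shows that Lipschitz competitors of finite energy are
injective, by the openness theorem of Manfredi and Villamor \cite{MV}. It then
uses a separate geometric argument in each dimension.

The proof given here does not pass through openness or injectivity at every
point. We count, with a suitable weight, the pairs of points, one in each
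piece, whose images are at distance less than $\eps$. If the energy is small,
Brouwer's fixed point theorem shows that these pairs have measure at least
$c\eps^d$. On the other hand, \eqref{CN} says that the two deformed pieces
have densities whose product vanishes. If these densities are in $L^2$, the
same measure is $o(\eps^d)$. For Lipschitz maps this only requires
$1/\det\nabla y\in L^1$. We obtain the gap for
\[
d\ge2,\qquad p>d,\qquad 1\le q<\tfrac p{p-2},
\]
and improve the bound $o(s)$ to $O(s^2)$.

This range contains the whole three-dimensional theorem of \cite{AKM}, and
the planar one except for $q=\frac p{p-2}$. \emph{We do not prove the gap at
that exponent, and the proof in \cite{AKM} does not establish it either.} The
competitor used there has infinite energy. Moreover, we show that no other
competitor can replace it, since the minimum is then of order $s$. The account
of \cite{AKM} in \cite{BHMR} quotes only the range $q<\frac p{p-2}$.

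Several ingredients come from earlier work. The example, the selection of
almost undeformed sections, and the use of a topological theorem on the
difference of two sections are from \cite{AKM}. Our pinching map is a
scale-invariant version of the one in \cite{AKM}. Such maps go back to Ball
\cite{Ba81}, and the same power laws, with rescaling and with the threshold
$q=\frac p{p-2}$, appear in \cite{IOPR}. Olbermann and Runa \cite{OR} used
the degree and geometric rigidity to show that crossing plates must overlap,
under a different energy hypothesis. Our double integral is a majorant of the
classical mollified intersection number, and integrals over nearly colliding
pairs serve as penalty terms for \eqref{CN} in \cite{KV}. The new step is to
evaluate this integral in $L^2$ of the deformed configuration and to use it
in place of the openness theorem.

Section~\ref{sec:setting} fixes the notation and gives a pointwise bound for
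$W$. Section~\ref{sec:lav} proves the gap, and Section~\ref{sec:end} deals
with the exponent $q=\frac p{p-2}$ in the plane.

\section{General setting}\label{sec:setting}

Let $d\ge2$, $p>d$, $q>0$ and $\gamma:=p\,d^{p/2-1}/q$. With $|F|$ the
Euclidean norm and $I$ the identity matrix, set
\[
W(F):=\begin{cases}|F|^p+\gamma(\det F)^{-q}&\text{if }\det F>0,\\
+\infty&\text{otherwise,}\end{cases}
\qquad w(F):=W(F)-W(I).
\]
All constants below depend only on $d$, $p$ and $q$.

\begin{prop}\label{p:W}
For every $F\in\RR^{d\times d}$ we have
$w(F)\ge\kappa\sum_{j=1}^d(|Fe_j|-1)^2$, where $\kappa:=\gamma q/2$.
\end{prop}

\begin{proof}
Let $\det F>0$ and $a_j:=|Fe_j|$. The convex functions $t\mapsto t^{p/2}$
and $t\mapsto e^{-qt}$ lie above their tangents at $d$ and at $0$,
respectively. Hence $w(F)\ge\kappa(|F|^2-d-2\log\det F)$. Now
$|F|^2=\sum_ja_j^2$, and Hadamard's inequality gives
$\log\det F\le\sum_j\log a_j\le\sum_j(a_j-1)$.
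\end{proof}

Maps in $W^{1,p}$ are identified with their continuous representatives. We
use the area formula \cite{MM,Ha}: if $U\subset\RR^d$ is open,
$v\in W^{1,p}(U;\RR^d)$ with $p>d$, and $h\colon U\to[0,\infty]$ is
measurable, then
\begin{equation}\label{area}
\int_U h\,|\det\nabla v|\,dx=\int_{\RR^d}\ \sum_{x\in U,\ v(x)=z}h(x)\,dz.
\end{equation}
The choice $h=1$ shows that $y\in W^{1,p}_+(\Om;\RR^d)$, with $\Om$ bounded,
satisfies \eqref{CN} if and only if almost every $z\in\RR^d$ has at most one
preimage.

Write points of $\RR^d$ as $(x',t,r)$ with $x'\in\RR^{d-2}$; the variable
$x'$ is absent if $d=2$. Let $Q(x',t,r):=(x',-r,t)$ and $\xi:=4e_{d-1}$. For
$0<s\le\frac14$ the reference configuration is
\[
\Om_s:=S_1\cup S_2,\qquad S_1:=(-1,1)^{d-1}\times(-s,s),\qquad S_2:=\xi+QS_1.
\]
The clamped set $\Gamma_s$ consists of the faces $\{x_{d-1}=\pm1\}$ of $S_1$
and $\{x_d=\pm1\}$ of $S_2$. The boundary datum is $y_0(x):=x$ on
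$\overline{S_1}$ and $y_0(x):=x-\xi$ on $\overline{S_2}$. Finally,
\begin{gather*}
E_s(y):=\int_{\Om_s}w(\nabla y)\,dx,\\
\cY_s:=\{y\in W^{1,p}_+(\Om_s;\RR^d)\mid\text{\eqref{CN} holds and }
y=y_0\text{ on }\Gamma_s\}.
\end{gather*}
For $d=2,3$ this is exactly the setting of \cite{AKM}.

If $E_s$ is finite somewhere on $\cY_s$, it attains its minimum there, by the
classical argument of \cite[Theorem 5]{CN}. Indeed, a minimizing sequence has
a subsequence $y_k$ that converges to some $y$ weakly in $W^{1,p}$ and
uniformly, with $\det\nabla y_k\rightharpoonup\det\nabla y$ in $L^{p/d}$.
Polyconvexity gives $E_s(y)\le\liminf E_s(y_k)$, so $\det\nabla y>0$ a.e.
Condition \eqref{CN} passes to the limit because
$\limsup|y_k(\Om_s)|\le|y(\overline{\Om_s})|=|y(\Om_s)|$.

\section{The Lavrentiev phenomenon in dimension \texorpdfstring{$d\ge2$}{d>=2}}
\label{sec:lav}

\begin{theorem}\label{thm:main}
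Let $d\ge2$, $p>d$ and $1\le q<\frac p{p-2}$. There are $C,m,M>0$ such that
for all $s\in(0,\frac14]$
\[
\min_{y\in\cY_s}E_s(y)\le Cs^2,\qquad
ms\le\inf_{y\in W^{1,\infty}(\Om_s;\RR^d)\cap\cY_s}E_s(y)\le Ms.
\]
In particular, for all sufficiently small $s$,
\begin{equation}\label{gap}
\inf_{y\in W^{1,\infty}(\Om_s;\RR^d)\cap\cY_s}E_s(y)>\min_{y\in\cY_s}E_s(y).
\end{equation}
\end{theorem}

We split the theorem into upper bounds and a lower bound.

\begin{prop}\label{p:upper}
For every $q>0$ there is a Lipschitz map in $\cY_s$ with energy at most $Ms$.
If $1\le q<\frac p{p-2}$, there is also a map in $\cY_s$ with energy at most
$Cs^2$.
\end{prop}

\begin{prop}\label{p:lower}
For every $q>0$ there is $m>0$ such that $E_s(y)\ge ms$ whenever
$s\in(0,\frac14]$ and $y\in\cY_s$ satisfies
\begin{equation}\label{H}
\int_{\Om_s}\frac{\omega^2}{\det\nabla y}\,dx<\infty,
\qquad\text{where }\omega:=1+|\nabla y|^{d-1}.
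\end{equation}
\end{prop}

If $q\ge1$, then $(\det\nabla y)^{-1}\le1+(\det\nabla y)^{-q}$, so every
Lipschitz $y\in\cY_s$ of finite energy satisfies \eqref{H}. Thus the two
propositions imply Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{p:upper}]
For the first claim we use a shear, as in \cite{AKM}. Let $y:=y_0$ on $S_1$
and $y:=y_0+2(1-|x_d|)e_{d-1}$ on $S_2$. Points of $S_2$ with $|x_d|<s$ have
$y_{d-1}>2-3s>1$, so $y(S_2)$ misses $S_1$ and $y$ is injective. On $S_2$ we
have $\det\nabla y=1$ and $|\nabla y|^2=d+4$. Hence $y\in\cY_s$ and
$E_s(y)\le Ms$.

For the second claim, the assumption on $q$ allows us to fix $\alpha$ with
\begin{equation}\label{alpha}
1-\frac1p<\alpha<\frac12\Big(1+\frac1q\Big)\le1.
\end{equation}
For $x=(x',t,r)\in S_1$ put $\lambda:=|t|/s$ and
\[
y(x):=\begin{cases}
(x',\ s\lambda^\alpha\sgn t,\ \lambda^\alpha r)&\text{if }\lambda\le1,\\
x&\text{if }\lambda\ge1,
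\end{cases}
\qquad\quad y(\xi+Qx):=Qy(x).
\]
This map is continuous and equals $y_0$ on $\Gamma_s$. On the part of $S_1$
where $0<\lambda<1$ we have $|\nabla y|\le C\lambda^{\alpha-1}$ and
$\det\nabla y=\alpha\lambda^{2\alpha-1}$. Where $\lambda>1$ we have
$\nabla y=I$. Both pieces carry the same energy, so
\[
E_s(y)\le Cs^2\int_0^1\big(\lambda^{p(\alpha-1)}+\lambda^{q(1-2\alpha)}\big)\,d\lambda.
\]
The integral is finite by \eqref{alpha}; in particular $y\in W^{1,p}_+$.

Since $|r|<s$, the set $S_1\cap\{t\ne0\}$ is mapped injectively into
$\{|z_d|<|z_{d-1}|\}$. Its copy in $S_2$ is mapped injectively into
$\{|z_{d-1}|<|z_d|\}$. The rest of $\Om_s$ goes into the null set
$\{z_{d-1}=z_d=0\}$. Hence \eqref{CN} holds.
\end{proof}

The lower bound needs two lemmas. The first says that sections of small
energy hardly move. For $|\sigma|<s$ let
\[
T_1^\sigma:=S_1\cap\{x_d=\sigma\},\qquad
T_2^\sigma:=S_2\cap\{x_{d-1}=4+\sigma\}.
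\]

\begin{lem}\label{l:section}
There is $\eta>0$ such that for all $s\in(0,\frac14]$, $y\in\cY_s$,
$i\in\{1,2\}$ and almost every $\sigma\in(-s,s)$,
\[
\int_{T_i^\sigma}w(\nabla y)\,d\mathcal H^{d-1}\le\eta
\quad\Longrightarrow\quad
|y-y_0|\le\tfrac14\ \text{ on }\overline{T_i^\sigma}.
\]
\end{lem}

\begin{proof}
Identify $T_i^\sigma$ with $D:=(-1,1)^{d-1}$ by dropping the constant
coordinate. The last variable $t$ of $D$ then runs between the clamped faces.
For a.e.\ $\sigma$, the restriction $u$ of $y-y_0$ lies in
$W^{1,p}(D;\RR^d)$, and its derivatives are the restrictions of those of
$y-y_0$. It vanishes for $t=\pm1$.

Suppose such a section has energy $\delta\le1$. Since
$|F|^p\le w(F)+W(I)$, we have $\|u\|_{W^{1,p}(D)}\le C$. Moreover,
$\partial_ty=e+\partial_tu$ for a constant unit vector $e$, and
$\int_D\partial_tu=0$. The Cauchy--Schwarz inequality and
Proposition~\ref{p:W} give
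\[
\int_D|\partial_tu|^2=\int_D\big(|\partial_ty|^2-1\big)
\le\big\||\partial_ty|-1\big\|_{L^2}\,\big\||\partial_ty|+1\big\|_{L^2}
\le C\sqrt\delta,
\]
and therefore $\|u\|_{L^2}^2\le C\sqrt\delta$.

If no $\eta$ worked, we would obtain a sequence $u_k$ that is bounded in
$W^{1,p}(D)$, tends to $0$ in $L^2(D)$, and has $\sup|u_k|>\frac14$. This
contradicts the compactness of the embedding
$W^{1,p}(D)\subset C(\overline D)$.
\end{proof}

The second lemma says that near collisions between the two pieces are rare.
Let $\rho_\eps$ be the indicator function of the ball $\{|z|<\eps\}$ in
$\RR^d$, divided by the volume of this ball.

\begin{lem}\label{l:pairs}
If $y\in\cY_s$ satisfies \eqref{H}, then
\[
N_\eps:=\int_{S_1}\int_{S_2}\rho_\eps\big(y(x)-y(\tilde x)\big)\,
\omega(x)\,\omega(\tilde x)\,d\tilde x\,dx\longrightarrow0
\qquad\text{as }\eps\searrow0.
\]
\end{lem}

\begin{proof}
For $i=1,2$ let
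\[
f_i(z):=\sum_{x\in S_i,\ y(x)=z}\frac{\omega(x)}{\det\nabla y(x)}.
\]
By \eqref{area}, $\int_{S_i}\varphi(y)\,\omega\,dx=\int_{\RR^d}\varphi f_i\,dz$
for every Borel function $\varphi\ge0$. By \eqref{CN}, for a.e.\ $z$ the two
sums together have at most one term. Hence $f_1f_2=0$ a.e., and \eqref{area}
also gives
\[
\int_{\RR^d}f_i^2\,dz=\int_{S_i}\frac{\omega^2}{\det\nabla y}\,dx<\infty.
\]
Thus $\rho_\eps*f_2\to f_2$ in $L^2$, and
$N_\eps=\int f_1\,(\rho_\eps*f_2)\,dz\to\int f_1f_2\,dz=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $m:=2\eta$ and suppose that $E_s(y)<2\eta s$. Since $w\ge0$, each piece
has a set of sections of positive measure with energy at most $\eta$. By
Lemma~\ref{l:section}, there are sets $A_1,A_2\subset(-s,s)$ of positive
measure such that $|y-y_0|\le\frac14$ on $\overline{T_i^\sigma}$ for
$\sigma\in A_i$. Let $B:=(-\frac14,\frac14)^{d-2}\times A_2\subset\RR^{d-1}$.

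Fix $\sigma\in A_1$ and $b\in B$. For $\zeta\in[-1,1]^d$ define
\[
x:=(\zeta_1,\dots,\zeta_{d-1},\sigma),\qquad
\tilde x:=\xi+(b,-\zeta_d),\qquad
g(\zeta):=y(x)-y(\tilde x).
\]
Then $x\in\overline{T_1^\sigma}$, $\tilde x\in\overline{T_2^{b_{d-1}}}$ and
$y_0(x)-y_0(\tilde x)=\zeta-(b,-\sigma)$. So every coordinate of
$g(\zeta)-\zeta$ has modulus at most $\frac34$. For $|z|<\frac14$, the
continuous map $\zeta\mapsto\zeta-g(\zeta)+z$ therefore sends $[-1,1]^d$ into
$(-1,1)^d$. By Brouwer's theorem it has a fixed point, at which $g(\zeta)=z$.
Hence $g((-1,1)^d)$ contains the ball $\{|z|<\frac14\}$.

For a.e.\ $(\sigma,b)$, the map $g$ lies in $W^{1,p}((-1,1)^d;\RR^d)$, and
$\nabla g$ has the columns
$\partial_1y(x),\dots,\partial_{d-1}y(x),\partial_dy(\tilde x)$. Thus
$|\det\nabla g|\le\omega(x)\,\omega(\tilde x)$. For $\eps<\frac14$, formula
\eqref{area} yields
\[
1\le\int_{(-1,1)^d}\rho_\eps(g)\,|\det\nabla g|\,d\zeta
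\le\int_{(-1,1)^d}\rho_\eps\big(y(x)-y(\tilde x)\big)\,
\omega(x)\,\omega(\tilde x)\,d\zeta.
\]
Integrate over $(\sigma,b)\in A_1\times B$. The substitution
$(\zeta,\sigma,b)\mapsto(x,\tilde x)$ is an isometry of $\RR^{2d}$ that
carries the domain of integration into $S_1\times S_2$. We obtain
$0<|A_1|\,|B|\le N_\eps$ for all $\eps<\frac14$, contrary to
Lemma~\ref{l:pairs}.
\end{proof}

\begin{rem}
Let $q>1$. By H\"older's inequality, \eqref{H} holds for every
$y\in W^{1,r}\cap\cY_s$ of finite energy if $r\ge\frac{2(d-1)q}{q-1}$. For
such $r$, Theorem~\ref{thm:main} remains true with $W^{1,r}$ in place of
$W^{1,\infty}$. This includes the ranges $r>\frac{2q}{q-1}$ for $d=2$ and
$r>\frac{6q}{q-2}$ for $d=3$ in \cite[Remarks 8 and 15]{AKM}.
\end{rem}

\begin{rem}
The bound $ms$ for Lipschitz maps fails if $q<1$. In that case the pinching
map with $\alpha=1$ is Lipschitz and has energy $O(s^2)$.
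\end{rem}

\section{The limiting exponent in dimension two}\label{sec:end}

For $d=2$ and $q=\frac p{p-2}$, inequality \eqref{gap} is deduced in
\cite{AKM} from the assertion that $\min_{\cY_s}E_s=o(s)$
\cite[Proposition 6]{AKM}. That assertion is false.

\begin{prop}\label{p:end}
Let $d=2$, $p>2$ and $q\ge\frac p{p-2}$. Then for all $s\in(0,\frac14]$
\[
ms\le\min_{y\in\cY_s}E_s(y)\le
\inf_{y\in W^{1,\infty}(\Om_s;\RR^2)\cap\cY_s}E_s(y)\le Ms.
\]
\end{prop}

\begin{proof}
Here $\omega=1+|\nabla y|$, and Young's inequality gives
\[
\frac{\omega^2}{\det\nabla y}\le\omega^p+(\det\nabla y)^{-\frac p{p-2}}
\le\omega^p+1+(\det\nabla y)^{-q}.
\]
So every $y\in\cY_s$ of finite energy satisfies \eqref{H}, and
Propositions~\ref{p:upper} and~\ref{p:lower} apply.
\end{proof}

\begin{rem}
The competitor proposed in \cite{AKM} for $q=\frac p{p-2}$ is a pinching map
with logarithmic corrections. For fixed $s$, its Jacobian near $x_1=0$ is
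comparable to $|x_1|^{1-2/p}\,|\ln|x_1||^{-3}$. The power $-q$ of the
Jacobian is then comparable to $|x_1|^{-1}|\ln|x_1||^{3q}$, which is not
integrable.

Proposition~\ref{p:end} agrees with known results. At this exponent, finite
energy implies $|\nabla y|^2/\det\nabla y\in L^1$, and nonconstant planar
$W^{1,2}$ maps with integrable distortion are open and discrete \cite{IS};
compare also \cite{IOPR}. Hence the two strips cannot pass through each other
at all. Proposition~\ref{p:end} does not decide whether \eqref{gap} holds for
$q=\frac p{p-2}$. If it does, the gap must come from a different mechanism.
\end{rem}

\end{document}
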